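\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\D}{\mathcal D}
\newcommand{\CB}{\mathcal B}
\newcommand{\CC}{\mathcal C}
\newcommand{\CE}{\mathcal E}
\newcommand{\CF}{\mathcal F}
\newcommand{\CL}{\mathcal L}
\newcommand{\CM}{\mathcal M}
\newcommand{\CO}{\mathcal O}
\newcommand{\CR}{\mathcal R}
\newcommand{\CT}{\mathcal T}
\newcommand{\CU}{\mathcal U}
\newcommand{\CX}{\mathcal X}
\newcommand{\FA}{\mathfrak A}
\newcommand{\FB}{\mathfrak B}
\newcommand{\PP}{\mathbb P}
\newcommand{\BA}{\mathbb A}
\newcommand{\kk}{\mathsf k}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lo}{\otimes^{\mathbb L}}
\newcommand{\CEnd}{\mathcal End}
\newcommand{\CHom}{\mathcal Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Perf}{Perf}
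\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\HH}{HH}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Non-flat quadric fibrations and fibrations of minimal degree]
{Derived categories of non-flat quadric fibrations\\ and fibrations of minimal degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kuznetsov decomposed the derived category of a flat quadric fibration into copies of the
derived category of the base and a Clifford component. We extend his theorem to subschemes
of a projective bundle that have a linear resolution, in any codimension and without
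flatness. This covers all flat families of varieties of minimal degree. More generally,
we prove that a projective morphism with $1$-regular structure sheaf has a relative tilting bundle.
We apply this to quadric fibrations of relative dimension $m$ in the sense of adjunction theory.
They have a tilting bundle if the fibre dimension jumps by at most one. They have a decomposition
of Kuznetsov's form if moreover the base is smooth and the jumps occur in codimension at least $m$.
Neither bound can be improved.
\end{abstract}

\maketitle

\section{Introduction}

To understand the derived category of a fibration, one splits off copies of the derived
category of the base and identifies what is left. For a smooth quadric the remainder was found
by Kapranov~\cite{Ka}. Kuznetsov~\cite[Theorem 4.2]{K} found it for a flat family
$p:\CX\to S$ of $m$-dimensional quadrics over a smooth base in characteristic zero. He proved that
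\begin{equation}\label{sod}
\D^b(\CX)=\big\langle \D^b(S,\CB),\ p^*\D^b(S)\otimes\CO(1),\ \dots,\ p^*\D^b(S)\otimes\CO(m)\big\rangle ,
\end{equation}
where $\CB$ is the sheaf of even Clifford algebras $\CB_0$.

The restrictions on the characteristic and on the base have since been relaxed,
see~\cite{ABB,X,CO}. The Clifford component has been described geometrically in corank
at most two~\cite{X,CO}, and has been embedded into the derived categories of relative
orthogonal Grassmannians~\cite{Sh}. For hypersurfaces of higher degree there is an analogue
of~\eqref{sod}, in which $\CB$ becomes a sheaf of $A_\infty$-algebras~\cite{BDFIK}.

In this paper we ask for which morphisms~\eqref{sod} holds with an ordinary coherent sheaf of
algebras $\CB$. It turns out that $p$ need not be flat, and its fibres need not be hypersurfaces.

Let $S$ be any separated noetherian scheme and $E$ a vector bundle of rank $n\ge2$ on $S$.
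We say that a closed subscheme $\CX\subset\PP_S(E)$ has a {\sf linear resolution of length $c$}
if locally on $S$ there is an exact sequence
\begin{equation}\label{res}
0\to F_c\otimes\CO(-c-1)\to\dots\to F_2\otimes\CO(-3)\to F_1\otimes\CO(-2)\to\CO_{\PP_S(E)}\to\CO_\CX\to0,
\end{equation}
where the $F_i$ are vector bundles on $S$. Exactness on the fibres is not required.

{\renewcommand{\thetheorem}{\ref{main}}
\begin{theorem}
If $\CX\subset\PP_S(E)$ has a linear resolution of length $c\le n-1$, then~\eqref{sod} holds
with $m=n-1-c$ and with an explicit locally free sheaf of algebras $\CB$.
\end{theorem}}

Kuznetsov's theorem is the flat case with $c=1$. For a non-flat family of quadrics
the statement with $\CB_0$ is false, and the correct algebra is
$\left(\begin{smallmatrix}\CB_0&\CB_1\\ \CB_{-1}&\CB_0\end{smallmatrix}\right)$.
For flat morphisms with $m$-dimensional fibres we get a complete answer.
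Here and below $\CO(1)$ is relatively ample and relatively globally generated.

{\renewcommand{\thetheorem}{\ref{flat}}
\begin{theorem}
A flat proper morphism with fibres of dimension $m\ge1$ and degree $d$ has a
decomposition~\eqref{sod} if and only if its geometric fibres are arithmetically Cohen--Macaulay
schemes of minimal degree. In this case one can take $\CB$ locally free of rank $d^{m+1}$.
\end{theorem}}

Besides quadrics, this includes rational normal scrolls, the Veronese surface, cones over them,
and their reducible and non-reduced arithmetically Cohen--Macaulay degenerations.
Some singular examples, notably cones over rational normal curves and their smoothings,
were treated in~\cite{Kaw,KKS,TeU}.

Next we drop the resolution and keep only its Castelnuovo--Mumford regularity.

{\renewcommand{\thetheorem}{\ref{reg}}
\begin{theorem}
Let $p:\CX\to S$ be projective and let $S$ have an ample line bundle. If
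$R^ip_*\CO(1-i)=0$ for all $i>0$, then $\CX$ has a relative tilting bundle.
In particular $\D^b(\CX)\cong\D^b(S,\Lambda)$ for a coherent sheaf of algebras $\Lambda$.
\end{theorem}}

For fibres of dimension at most one this is due to Van den Bergh~\cite{VdB}, and for fibres
of dimension at most two to Toda and Uehara~\cite{TU}. In higher dimension the construction
of~\cite{TU} needs stronger vanishing, which fails for quadrics, and a further technical assumption.

Finally we consider quadric fibrations in the sense of adjunction theory~\cite{BS}. These are
morphisms of relative dimension $m$ for which $\omega_\CX\otimes\CO(m)$ comes from the base
(Definition~\ref{adjdef}). They need not be hypersurfaces in a projective bundle, and their
special fibres need not be quadrics; see~\cite{AW,Kac} for conic fibrations.

{\renewcommand{\thetheorem}{\ref{adj}}
\begin{theorem}
Let $p:\CX\to S$ be an adjunction quadric fibration of relative dimension $m$, with all fibres
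of dimension at most $m+1$. Then $\CX$ has a relative tilting bundle. If $S$ is smooth and the
fibre dimension jumps only in codimension at least $m$, then~\eqref{sod} holds with a coherent
sheaf of algebras $\CB$. The condition on the codimension is automatic for $m\le2$.
\end{theorem}}

One would like to remove the two numerical bounds, but this is impossible.
For every $m\ge1$ the first assertion fails for a fibration with a single fibre of dimension $m+2$.
For every $m\ge3$ there is a fibration with a jump in codimension $m-1$ whose first component
is not the derived category of any ring (Propositions~\ref{ex1} and~\ref{ex2}).
These examples have singular total space, except when $m=1$. We do not decide whether
the bounds can be relaxed for smooth $\CX$ and $m\ge2$.

The proof of Theorem~\ref{main} uses the syzygy bundles of the Koszul complex, as in~\cite{Ka,K}.
Our observation is that regularity one makes their direct sum a tilting bundle.
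When there is no linear resolution we build substitutes for these bundles by universal
extensions, a device taken from~\cite{VdB,TU,HP}.

Section~2 contains general facts on tilting bundles. In section~3 we construct the algebra $\CB$
and compute it for quadrics. Section~4 proves the first two theorems, section~5 treats
morphisms of regularity one, and section~6 treats adjunction quadric fibrations.

\section{Preliminaries}

All schemes are noetherian and separated. Throughout, $p:\CX\to S$ is a proper morphism and
$\CO(1)$ is a relatively ample and relatively globally generated line bundle on $\CX$.
We write $\D$ for the unbounded derived category of quasicoherent sheaves and $\D^b$ for its
subcategory of bounded complexes with coherent cohomology. Modules are right modules, and $p^*$
is the derived pullback.

A complex is {\sf built from}\/ some objects if it is a finite iterated extension of them,
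with no further shifts. A complex $K$ has {\sf Tor-amplitude $\ge a$} if $K\Lo M\in\D^{\ge a}$
for all quasicoherent sheaves $M$. For perfect $K$ this is equivalent to $K^\vee\in\D^{\le-a}$.

\subsection{Relative generators}

A perfect complex $\CT$ on $\CX$ is a {\sf relative generator}\/ if, over each affine open
subset of $S$, the vanishing $Rp_*(\CT^\vee\otimes F)=0$ implies $F=0$. A {\sf relative tilting
bundle}\/ is a vector bundle $\CT$ which is a relative generator and satisfies
$R^{>0}p_*\CEnd(\CT)=0$. We use two known facts.
\begin{itemize}
\item If the fibres of $p$ have dimension at most $e$, then $\CO\oplus\CO(1)\oplus\dots\oplus\CO(e)$
is a relative generator~\cite[Lemma 3.2.2]{VdB}.
\item For affine $S$, the thick subcategory generated by a relative generator contains all
perfect complexes~\cite{N}.
\end{itemize}

By the projection formula, the functors $p^*(-)\otimes\CO(i)$, $1\le i\le m$, are fully faithful
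with semiorthogonal images if and only if
\begin{equation}\label{star}
Rp_*\CO_\CX=\CO_S\qquad\text{and}\qquad Rp_*\CO(-i)=0\quad\text{for }0<i<m.
\end{equation}
For $m=0$ we regard this condition as empty. These functors have right adjoints, so~\eqref{star}
gives a decomposition
\begin{equation}\label{sodC}
\D(\CX)=\big\langle\CC,\ p^*\D(S)\otimes\CO(1),\ \dots,\ p^*\D(S)\otimes\CO(m)\big\rangle .
\end{equation}
Its projection functors are composed of twists, cones and $p^*Rp_*$. Hence it restricts to
$\D^b(\CX)$ and to $\Perf(\CX)$ when $p$ has finite Tor-dimension.

The next lemma is a standard form of tilting theory, cf.~\cite{VdB}.

\begin{lemma}\label{tilt}
Assume~\eqref{star}. Let $\CE\in\CC$ be a vector bundle with $R^{>0}p_*\CEnd(\CE)=0$, such that
$\CE\oplus\CO(1)\oplus\dots\oplus\CO(m)$ is a relative generator. Put $\CB=p_*\CEnd(\CE)$.
Then $\CC\cong\D(S,\CB)$ and $\CC\cap\D^b(\CX)\cong\D^b(S,\CB)$.
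\end{lemma}
\begin{proof}
The functor $\Phi(M)=p^{-1}M\Lo_{p^{-1}\CB}\CE$ has the right adjoint $Rp_*(\CE^\vee\otimes-)$.
Both commute with direct sums and with restriction to open subsets of $S$. So it suffices
to check over affine $S$, and for $M=\CB$, that $\Phi(M)\in\CC$ and that the unit is an isomorphism.
Both hold by assumption. For an object of $\CC$ the cone of the counit is right orthogonal to the
generator, so it vanishes.

For the last claim let $S$ be affine, and choose a finite morphism $f:\CX\to\PP^N_S$ with
$f^*\CO(1)=\CO(1)$. By Beilinson's resolution of $f_*F$, a complex $F$ lies in $\D^b(\CX)$ if and
only if all $Rp_*F(i)$ lie in $\D^b(S)$. By the second fact above, this can be tested on the
generator instead of the line bundles $\CO(-i)$. For $F=\Phi(M)$ it means that $M\in\D^b(S,\CB)$.
\end{proof}

\subsection{Syzygy sequences}

Let $\CU_l$ be the class of complexes built from objects $p^*G\otimes\CO(-j)[j]$, where $G$ is a
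vector bundle on $S$ and $0\le j\le l$. Put $\CU_{-1}=0$ and $\CU=\bigcup_l\CU_l$.

\begin{definition}\label{syzdef}
Vector bundles $\CR_0,\dots,\CR_e$ on $\CX$ form a {\sf syzygy sequence}\/ if for every $l$
\begin{enumerate}
\item[(a)] there is a distinguished triangle $U_l\to\CR_l^\vee\to\CO(-l)[l]$ with $U_l\in\CU_{l-1}$;
\item[(b)] $Rp_*\CR_l(-j)[j]\in\D^{\le0}$ for all $j\ge0$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{syz}
Let $\CR_0,\dots,\CR_e$ be a syzygy sequence and $\CT=\bigoplus\CR_l$. Then $R^{>0}p_*\CEnd(\CT)=0$.
Over an affine open subset of $S$, the bundles $\CR_0,\dots,\CR_l$ generate the same thick
subcategory as $\CO,\dots,\CO(l)$. If the fibres of $p$ have dimension at most $e$, then $\CT$ is a
relative tilting bundle.
\end{lemma}
\begin{proof}
By (b) we have $Rp_*(\CT\otimes U)\in\D^{\le0}$ for all $U\in\CU$, and by (a) we have $\CT^\vee\in\CU$.
This gives the first claim. The second follows from the dual of (a) by induction on $l$,
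and together they imply the third.
\end{proof}

\section{Clifford algebra of a fibration with a linear resolution}

In this section
\begin{itemize}
\item $E$ is a vector bundle of rank $n\ge2$ on $S$, and $V=E^*$;
\item $\pi:\PP_S(E)\to S$ is the bundle of lines in $E$;
\item $\CX\subset\PP_S(E)$ has a linear resolution~\eqref{res} of length $c\le n-1$, and $p=\pi|_\CX$;
\item $m=n-1-c$, and $e\ge m$ is an upper bound for the dimensions of the fibres of $p$.
\end{itemize}
Note that $p$ has Tor-dimension at most $c$.

\subsection{The Koszul complex}

Let $\FA_t$ be the image of $S^tV\to p_*\CO(t)$, with $\FA_t=0$ for $t<0$. Put
$\FA=\bigoplus\FA_t$ and $N_t=\Cone(\FA_t\to Rp_*\CO(t))$.

\begin{lemma}\label{push}
Locally on $S$ the sequence
\[
0\to F_c\otimes S^{t-c-1}V\to\dots\to F_1\otimes S^{t-2}V\to S^tV\to\FA_t\to0
\]
is exact, and $N_t$ is isomorphic to a complex of vector bundles in degrees $[m,-t]$.
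In particular $\FA_0=\CO_S$, $\FA_1=V$, the sheaf $\FA_t$ has Tor-amplitude $\ge-t$,
we have $N_t=0$ for $t>-m$, and~\eqref{star} holds.
\end{lemma}
\begin{proof}
Twist the resolution of $\CO_\CX$ by $\CO(t)$. Its terms have direct images only in degrees $0$
and $n-1$. This gives a triangle $K\to Rp_*\CO(t)\to K'$, where $K$ is the complex of the sheaves
$\pi_*$ and $K'$ is the complex of the sheaves $R^{n-1}\pi_*$. The $i$-th term of the resolution
contributes to $K'$ in degree $n-1-i\ge m$. Its contribution vanishes unless $t-i-1\le-n$, that is,
unless $n-1-i\le-t$.

Since $Rp_*\CO(t)$ and $K'$ lie in $\D^{\ge0}$, the complex $K$ has no cohomology in negative
degrees, and $H^0(K)$ embeds into $p_*\CO(t)$. Hence $K\cong\FA_t$ and $K'\cong N_t$.
\end{proof}

Put $C_0=\CO_S$, $C_1=V$, and inductively
$C_t=\Ker(C_{t-1}\otimes V\to C_{t-2}\otimes\FA_2)$.
We obtain the Koszul complex of graded $\FA$-modules
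\begin{equation}\label{kos}
\dots\to C_2\otimes\FA(-2)\to C_1\otimes\FA(-1)\to\FA\to\CO_S\to0 .
\end{equation}
Over a field, a ring with a linear resolution is Golod and Koszul~\cite{BF}. The next proposition
is a relative version of this fact. It does not require the sheaves $\FA_t$ to be flat.

\begin{proposition}\label{koszul}
The sheaves $C_t$ are locally free and the complex~\eqref{kos} is exact.
\end{proposition}
\begin{proof}
We may assume that $S=\Spec R$ and that~\eqref{res} exists over $S$. Let $D_t$ be the component
of internal degree $t$ of $R\Lo_\FA R$. We first show, by induction on $t$, that $D_t[-t]$ is a
finitely generated projective $R$-module.

Consider the complex $M=\FA\otimes\wedge^\bullet V$ of graded $\FA$-modules, which computes
$\FA\Lo_{S^\bullet V}R$. By Lemma~\ref{push}, its component $M_u$ is quasi-isomorphic to $R$
for $u=0$, to $F_{u-1}[u-1]$ for $2\le u\le c+1$, and to $0$ otherwise. The submodules $M_{\ge u}$
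filter $M$ with quotients $M_u$, on which $\FA$ acts through $R$. Apply $-\Lo_\FA R$ and take
internal degree $t$. We get a triangle
\[
\wedge^tV[t]\to D_t\to D',
\]
where $D'$ is built from the objects $F_{u-1}\otimes D_{t-u}[u]$ with $u\ge2$. By induction these
are projective modules shifted by $t$, and so is $D_t$.

Now let $K$ be the complex $C_{t-1}\otimes\FA(1-t)\to\dots\to\FA\to R$, in homological degrees
$t,\dots,0$. Assume that $C_0,\dots,C_{t-1}$ are projective and that $K$ is exact in internal
degrees less than $t$. Then
\[
K_t\cong(K\Lo_\FA R)_t\cong D_t .
\]
The first isomorphism holds by the assumed exactness. The second holds because the projective
terms of $K$ are generated in degrees less than $t$. So $K_t$ has homology only at its leftmost
term, and this homology is projective. By definition it is $C_t$. Thus~\eqref{kos} is exact in
internal degree $t$, and the induction continues.
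\end{proof}

\subsection{The sheaf of algebras}

Sheafifying~\eqref{kos} gives an exact complex of vector bundles on $\CX$ which is bounded on the
right. Therefore its syzygies
\[
\CR_l=\Ker\big(C_l\otimes\CO_\CX\to C_{l-1}\otimes\CO(1)\big),\qquad \CR_0=\CO_\CX,
\]
are vector bundles. For flat quadric fibrations they are the bundles $\CR^l_\FA$ of~\cite{K}.
There are exact sequences
\begin{gather}
0\to\CR_l\to C_l\otimes\CO_\CX\to C_{l-1}\otimes\CO(1)\to\dots\to\CO(l)\to0,\label{right}\\
0\to\CR_{l+1}(-1)\to C_{l+1}\otimes\CO(-1)\to\CR_l\to0.\label{left}
\end{gather}

\begin{lemma}\label{coh}
\begin{enumerate}
\item[(i)] The bundles $\CR_0,\CR_1,\dots$ form a syzygy sequence.
\item[(ii)] $Rp_*\CR_l(-j)=0$ for $0\le j<m\le l$.
\item[(iii)] For $t\ge1$ the complex $Rp_*\CR_l(t)$ has Tor-amplitude $\ge1-t$.
\end{enumerate}
\end{lemma}
\begin{proof}
Condition (a) is the dual of~\eqref{right}. For $t\in\mathbb Z$ consider the complex
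\[
M(t)=\big\{C_l\otimes\FA_t\to C_{l-1}\otimes\FA_{t+1}\to\dots\to\FA_{l+t}\big\}
\]
in degrees $0,\dots,l$. By~\eqref{right} there is a morphism $M(t)\to Rp_*\CR_l(t)$ whose cone
is built from the objects $C_{l-i}\otimes N_{t+i}[-i]$, $0\le i\le l$.

Let $t=-j\le0$. Then $M(t)$ is an entire graded component of the resolution~\eqref{kos} of $\CO_S$.
So it is acyclic for $j\ne l$, and it equals $\CO_S[-l]$ for $j=l$. By Lemma~\ref{push} the objects
$N_{i-j}[-i]$ lie in $\D^{\le j}$, and they vanish for $j<m$. This proves (b) and (ii).

Let $t\ge1$. Then all $N_{t+i}$ vanish. By exactness of~\eqref{kos}, the complex $M(t)$ is
quasi-isomorphic to the complex with terms $C_{l+t-u}\otimes\FA_u$ in degrees $1-t+u$, for $0\le u<t$.
Since $\FA_u$ has Tor-amplitude $\ge-u$, this proves (iii).
\end{proof}

\begin{definition}\label{defB}
The {\sf Clifford algebra}\/ of $\CX$ over $S$ is
$\CB=p_*\CEnd(\CR_m\oplus\dots\oplus\CR_e)$.
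\end{definition}

\begin{proposition}\label{free}
The sheaf $\CB$ is locally free of finite rank.
\end{proposition}
\begin{proof}
By Lemmas~\ref{syz} and~\ref{coh}, the complex $Rp_*(\CR_k^\vee\otimes\CR_l)$ is a coherent sheaf.
It remains to see that it has Tor-amplitude $\ge0$. By the dual of~\eqref{left}, the bundle
$\CR_k^\vee$ is built from
\[
C_{k+t}^*\otimes\CO(t)[1-t]\quad(1\le t\le c)\qquad\text{and}\qquad\CR_{k+c}^\vee(c)[-c].
\]
The objects of the first kind give the required bound by Lemma~\ref{coh}(iii). The last one gives it
because $p$ has Tor-dimension at most $c$.
\end{proof}

\subsection{The case of quadrics}\label{quad}

Let $\CL$ be a line bundle on $S$ and $\sigma\in\Gamma(S,S^2E^*\otimes\CL^*)$ a quadratic form whose
zero locus $\CX\subset\PP_S(E)$ is a Cartier divisor. For integral $S$ this only means that $\sigma\ne0$.
Then $c=1$ and $m=n-2$. Let
\[
\FB=\big(T^\bullet E\otimes S^\bullet\CL^*\big)\big/\big\langle v\otimes v-\sigma(v)\big\rangle,
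\qquad \deg E=1,\quad\deg\CL^*=2,
\]
be the homogeneous Clifford algebra. Let $\bigoplus_{t\in\mathbb Z}\CB_t$ be obtained from it by
inverting the central line bundle $\CL^*$. Then $\CB_0$ and $\CB_1$ are the even and odd parts of the
Clifford algebra of~\cite{K}. The monomial basis shows that $\FB_t=\CB_t$ for $t\ge n-1$.

\begin{proposition}\label{cliff}
For $k,l\ge n-2$ there are isomorphisms $p_*\CHom(\CR_l,\CR_k)\cong\CB_{l-k}$ which take composition
to Clifford multiplication.
\end{proposition}
\begin{proof}
Let $\delta\in\FB_1\otimes V$ be the canonical element, and let $\partial$ be the operator on
$\bigoplus_t\FB_t^*\otimes S^\bullet V$ transposed to left multiplication by $\delta$. All maps below are
canonical, so we may check their properties for affine $S$ and trivial $\CL$. Then
$\partial^2=\sigma\tau$, where $\tau:\FB_t^*\to\FB_{t-2}^*$ is transposed to multiplication by the
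generator of $\CL^*$. The operator $\tau$ is surjective and commutes with $\partial$. Its kernel
is the Koszul complex $\wedge^\bullet V\otimes S^\bullet V$.

The complex $(\FB_\bullet^*\otimes\FA,\partial)$ is Tate's resolution of $\CO_S$~\cite{T}. To see that it is
exact in positive degrees, suppose that $\partial z=\sigma w$. Since $\sigma$ is not a zero divisor,
$\tau z=\partial w$. Write $w=\tau u$. Then $z-\partial u$ is killed by $\tau$ and by $\partial$, so it is
a Koszul boundary. It follows that this complex is~\eqref{kos}, and $C_t=\FB_t^*$.

For $l\ge n-2$ we therefore have an exact sequence on $\PP_S(E)$
\[
0\to\CB_{l+2}^*\otimes\CO(-1)\xrightarrow{\ \partial\ }\CB_{l+1}^*\otimes\CO\to\CR_l(1)\to0 .
\]
Indeed, $\tau$ is invertible on $\bigoplus\CB_t^*$, so $\partial$ is injective and its cokernel is killed by $\sigma$.
A morphism $\CR_l\to\CR_k$ lifts uniquely to these resolutions. After transposition it becomes a pair of
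linear maps $\alpha:\CB_{k+1}\to\CB_{l+1}$ and $\beta:\CB_{k+2}\to\CB_{l+2}$ with $\beta\delta=\delta\alpha$.

Extend $\alpha$ and $\beta$ by $2$-periodicity. Multiplying the relation by $\delta$ on both sides and
cancelling $\sigma$, we get $\delta\beta=\alpha\delta$. So the pair is an endomorphism of degree $l-k$ of
the free left module $\bigoplus\CB_t$. Such endomorphisms are exactly the right multiplications by
elements of $\CB_{l-k}$. Transposition and right multiplication both reverse the order of
composition, which gives the last claim.
\end{proof}

\section{Derived category of a fibration with a linear resolution}

\begin{theorem}\label{main}
Let $\CX\subset\PP_S(E)$ have a linear resolution of length $c\le n-1$, and put $m=n-1-c$.
Then~\eqref{sod} holds with the locally free sheaf of algebras $\CB$ of Definition~\ref{defB}.
The same decomposition holds for the unbounded quasicoherent categories.
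\end{theorem}
\begin{proof}
Condition~\eqref{star} holds by Lemma~\ref{push}, and $p$ has finite Tor-dimension. Put
$\CE=\bigoplus_{l=m}^e\CR_l(1)$. By Lemma~\ref{coh}(ii) this bundle lies in $\CC$.
By Lemmas~\ref{coh}(i) and~\ref{syz} we have $R^{>0}p_*\CEnd(\CE)=0$, and
$\CE\oplus\CO(1)\oplus\dots\oplus\CO(m)$ is a relative generator.
Now apply Lemma~\ref{tilt} and Proposition~\ref{free}.
\end{proof}

For instance, let $G$ and $H$ be bundles on $S$ of ranks $c+1$ and $2$. By the Eagon--Northcott
complex, the theorem applies to the degeneracy locus of a map $G\otimes\CO(-1)\to H\otimes\CO$
on $\PP_S(E)$ whenever its ideal has grade $c\le n-1$. The fibres may be as large as $\PP^{n-1}$.

\begin{corollary}\label{nonflat}
Let $\CX$ be a family of quadrics as in section~\ref{quad}. Then~\eqref{sod} holds with $m=n-2$ and
\[
\CB=\begin{pmatrix}\CB_0&\CB_1\\ \CB_{-1}&\CB_0\end{pmatrix}.
\]
If $\sigma$ vanishes nowhere on $S$, it also holds with $\CB=\CB_0$.
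\end{corollary}
\begin{proof}
Take $e=n-1$ in the first case and $e=n-2$ in the second, and use Proposition~\ref{cliff}.
\end{proof}

\begin{remark}
The second assertion is Kuznetsov's theorem. If $\sigma$ vanishes at a closed point $s$, then there is no
$S$-linear decomposition~\eqref{sod} with $\CB=\CB_0$. Indeed, the Grothendieck group of complexes
supported on $p^{-1}(s)=\PP^{n-1}$ has rank $n$. But the fibre of $\CB_0$ at $s$ is the local algebra
$\wedge^{\rm even}E_s$, so the right-hand side would give rank $1+(n-2)$.
\end{remark}

We say that a subscheme of a projective space is {\sf of minimal degree}\/ if it is arithmetically
Cohen--Macaulay, lies in no hyperplane, and has degree equal to its codimension plus one.
For varieties the first condition follows from the other two~\cite{EG}.

\begin{theorem}\label{flat}
Let $p$ be flat, with fibres of dimension $m\ge1$ and degree $d$. The following are equivalent.
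\begin{enumerate}
\item[(i)] Condition~\eqref{star} holds.
\item[(ii)] The complete linear system $|\CO(1)|$ embeds each geometric fibre as a subscheme of
minimal degree.
\item[(iii)] There is a decomposition~\eqref{sod} for some coherent sheaf of algebras $\CB$.
\end{enumerate}
In this case one can take $\CB=p_*\CEnd(\CR_m)$, which is locally free of rank $d^{m+1}$.
\end{theorem}
\begin{proof}
Let $Y$ be a geometric fibre, and $g:Y\to\PP^m$ a finite morphism given by general sections
of $\CO(1)$. We show that (i) and (ii) are both equivalent to
\begin{equation}\label{split}
g_*\CO_Y\cong\CO\oplus\CO(-1)^{d-1}\qquad\text{for all }Y.
\end{equation}
By base change, (i) says that $\CF=g_*\CO_Y/\CO$ satisfies $H^\bullet(\CF(-i))=0$ for $0\le i<m$.
By Beilinson's theorem this means that $\CF$ is a sum of copies of $\CO(-1)$. The extension of $\CF$
by $\CO$ then splits, so (i) is equivalent to~\eqref{split}.

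If~\eqref{split} holds, the section ring of $Y$ is free over the coordinate ring of $\PP^m$, with a basis
consisting of $1$ and $d-1$ elements of degree one. So it is Cohen--Macaulay and generated by $m+d$
independent linear forms, which gives (ii). Conversely, under (ii) the coordinate ring of $Y$ is free of
rank $d$. A homogeneous basis contains $1$ and $d-1$ linear forms, hence nothing else.
This gives~\eqref{split}.

Assume~\eqref{split}. The section ring of $Y$ has regularity at most one and codimension $d-1$,
so its minimal resolution has the shape~\eqref{res} with $c=d-1$. For $t\ge0$ the sheaves $p_*\CO(t)$
are locally free and commute with base change. So $\CX$ embeds into $\PP_S(E)$, where
$E=(p_*\CO(1))^*$ has rank $m+d$. By flatness, the minimal resolution of the section ring of a fibre
lifts to a neighbourhood in $S$. Theorem~\ref{main} with $e=m$ now gives (iii). Clearly (iii) implies (i).

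It remains to find the rank. By Lemma~\ref{coh}(ii) and condition (a), we have
$\CB\cong Rp_*\CR_m(-m)[m]$. By the proof of that lemma, this is built from $\CO_S$ and
$C_m\otimes R^mp_*\CO(-m)$. The sheaf $R^mp_*\CO(-m)$ has rank $d-1$. The Hilbert series of $\FA$ is
$(1+(d-1)x)/(1-x)^{m+1}$, so~\eqref{kos} gives
\[
\sum_t\rank C_t\cdot x^t=\frac{(1+x)^{m+1}}{1-(d-1)x}.
\]
Therefore $\rank\CB=1+\sum_{i=0}^m\binom{m+1}{i}(d-1)^{m+1-i}=d^{m+1}$.
\end{proof}

\section{Morphisms of regularity one}

In this section $p$ need not have finite Tor-dimension, and $p_*\CO(1)$ need not be locally free.

\begin{theorem}\label{reg}
Assume that $S$ has an ample line bundle and that $R^ip_*\CO(1-i)=0$ for all $i>0$.
\begin{enumerate}
\item[(i)] There is a relative tilting bundle $\CT$ on $\CX$. With $\Lambda=p_*\CEnd(\CT)$ we have
$\D^b(\CX)\cong\D^b(S,\Lambda)$.
\item[(ii)] If~\eqref{star} holds, then over each affine open subset of $S$ the component $\CC$
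of~\eqref{sodC} is the derived category of a dg algebra concentrated in nonpositive degrees.
\end{enumerate}
\end{theorem}

We prove the theorem by constructing a syzygy sequence. Choose a surjection $V\to p_*\CO(1)$ from
a vector bundle $V=E^*$ of rank $n$; for (ii) take $n>m$. It defines a finite morphism
$f:\CX\to\PP_S(E)$. For $0\le l\le n-1$ put $\Omega_l=f^*\big(\Omega^l_{\PP_S(E)/S}(l)\big)$.

\begin{lemma}\label{omega}
The complex $Rp_*\Omega_l(-j)[j]$ lies in $\D^{\le1}$ for all $j\ge0$, and in $\D^{\le0}$ for $j\ge l$.
\end{lemma}
\begin{proof}
The sheaf $f_*\CO_\CX$ is $1$-regular. By Mumford's lemma, $R^ip_*\CO(t)=0$ for $i>0$ and $t\ge1-i$. Hence
\begin{equation}\label{mum}
Rp_*\CO(-j)[j]\in\D^{\le0}\qquad\text{for all }j\ge0 .
\end{equation}
The Koszul complex on $\PP_S(E)$ gives two exact sequences
\begin{gather}
0\to\wedge^nV\otimes\CO(l-n)\to\dots\to\wedge^{l+1}V\otimes\CO(-1)\to\Omega_l\to0,\notag\\
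0\to\Omega_l\to\wedge^lV\otimes\CO\to\dots\to V\otimes\CO(l-1)\to\CO(l)\to0.\label{omr}
\end{gather}
Up to tensoring with bundles from $S$, the first one builds $\Omega_l(-j)[j]$ from the objects
$\CO(-j-u)[j+u-1]$ with $u\ge1$. The second one builds it from the objects $\CO(u-j)[j-u]$ with
$0\le u\le l$. Both claims now follow from~\eqref{mum}.
\end{proof}

\begin{proposition}\label{exist}
There is a syzygy sequence $\CR_0,\dots,\CR_{n-1}$ on $\CX$.
\end{proposition}
\begin{proof}
Take $\CR_0=\CO_\CX$. Suppose that $\CR_0,\dots,\CR_{l-1}$ are constructed, and let $\CR$ be their sum.

Let $\CM$ be an ample line bundle on $S$, and cover $S$ by finitely many affine open sets of the form
$\{s\ne0\}$, where $s$ is a section of a power of $\CM$. Over such a set, a cohomology class of a coherent
sheaf on $\CX$ extends to $\CX$ after multiplication by a power of $s$. So there are finitely many classes
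in the groups $H^1(\CX,\Omega_l\otimes\CR^\vee\otimes p^*\CM^{k})$ which generate the coherent sheaf
$R^1p_*(\Omega_l\otimes\CR^\vee)$. Together they define an extension
\[
0\to\Omega_l\to\CR_l\to p^*G\otimes\CR\to0,
\]
where $G$ is a sum of powers of $\CM$. By construction the connecting map
$G\otimes p_*\CEnd(\CR)\to R^1p_*(\Omega_l\otimes\CR^\vee)$ is surjective.
Since $R^1p_*\CEnd(\CR)=0$ by Lemma~\ref{syz}, we get
\begin{equation}\label{killed}
R^1p_*(\CR_l\otimes\CR_j^\vee)=0\qquad\text{for }j<l .
\end{equation}

Condition (a) for $\CR_l$ follows from the dual of~\eqref{omr}, because $\CR^\vee\in\CU_{l-1}$.
Since $\CR$ satisfies (b), both statements of Lemma~\ref{omega} hold for $\CR_l$ in place of $\Omega_l$.
In particular $R^2p_*(\CR_l\otimes U)=0$ for all $U\in\CU$. To get (b) it remains to show that
$R^1p_*(\CR_l(-j)[j])=0$ for $j<l$. The triangle (a) for $\CR_j$ gives an exact sequence
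\[
R^1p_*(\CR_l\otimes\CR_j^\vee)\to R^1p_*\big(\CR_l(-j)[j]\big)\to R^2p_*(\CR_l\otimes U_j).
\]
The left term vanishes by~\eqref{killed}, and the right term vanishes as we have just seen.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{reg}]
The fibres of $p$ have dimension at most $n-1$. By Lemma~\ref{syz}, $\CT=\bigoplus_{l<n}\CR_l$ is a relative
tilting bundle. Lemma~\ref{tilt} with $m=0$ gives (i).

Let $\eps\in\Lambda$ be the projector onto $\CR_0\oplus\dots\oplus\CR_{m-1}$. By Lemma~\ref{syz}, the equivalence
$\D(\CX)\cong\D(S,\Lambda)$ takes $\CC\otimes\CO(-1)$ to the category of complexes $M$ with $M\eps=0$.
The component of $\Lambda$ in this category is
\begin{equation}\label{dgB}
\CB=\Cone\big(\Lambda\eps\Lo_{\eps\Lambda\eps}\eps\Lambda\to\Lambda\big)\in\D^{\le0}.
\end{equation}
For affine $S$ it is a compact generator of that category, and
$\RHom_\Lambda(\CB,\CB)\cong\RHom_\Lambda(\Lambda,\CB)=\CB$. So (ii) follows from Keller's
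theorem on compact generators~\cite{Ke}.
\end{proof}

\begin{example}
Let $Y\subset\PP_S(E)$ be the zero locus of a regular section of $G\otimes\CO(1)$, where $G$ is a vector bundle
on $S$. Thus $Y$ is the projectivization of a coherent sheaf. Let $\CX\subset Y$ be any Cartier divisor cut out
by a section of $\CO(2)\otimes\CL^*$. The Koszul complex shows that $\CO_Y$ is $0$-regular, so $\CO_\CX$ is
$1$-regular. The theorem therefore applies to these families of quadrics, however much their dimension varies.
\end{example}

\section{Quadric fibrations in the sense of adjunction theory}

In this section the ground field $\kk$ is algebraically closed of characteristic zero.

\begin{definition}[cf.~\cite{BS}]\label{adjdef}
An {\sf adjunction quadric fibration}\/ of relative dimension $m\ge1$ is a projective morphism $p:\CX\to S$ of
quasi-projective varieties, with a relatively ample and relatively globally generated line bundle $\CO(1)$, such that
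\begin{itemize}
\item $\CX$ is Gorenstein and has rational singularities;
\item $p_*\CO_\CX=\CO_S$ and $\dim\CX=\dim S+m$;
\item $\omega_\CX\otimes\CO(m)$ is the pullback of a line bundle on $S$.
\end{itemize}
\end{definition}

\begin{theorem}\label{adj}
Let $p$ be an adjunction quadric fibration of relative dimension $m$, with all fibres of dimension at most $m+1$.
Let $Z\subset S$ be the locus of fibres of dimension $m+1$.
\begin{enumerate}
\item[(i)] Condition~\eqref{star} and both conclusions of Theorem~\ref{reg} hold.
\item[(ii)] If $S$ is smooth and $Z$ has codimension at least $m$, then $\CC\cong\D(S,\CB)$ for a coherent sheaf
of algebras $\CB$, and~\eqref{sod} holds. The condition on $Z$ always holds for $m\le2$.
\end{enumerate}
\end{theorem}

\subsection{Proof of the theorem}

By relative Kawamata--Viehweg vanishing, $R^ip_*\CO(t)=0$ for $i>0$ and $t>-m$. Also $p_*\CO(t)=0$ for $t<0$,
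since the generic fibre is integral of positive dimension. This gives~\eqref{star}, and it gives $R^ip_*\CO(1-i)=0$
for $1\le i\le m$. The sheaves $R^ip_*\omega_\CX$ are torsion free by Koll\'ar's theorem~\cite{Ko}, applied to
a resolution of $\CX$. Hence $R^{m+1}p_*\CO(-m)=0$. For $i>m+1$ the functor $R^ip_*$ vanishes by the bound on
the fibres. So Theorem~\ref{reg} applies, which proves (i).

Now let $S$ be smooth, and let $\CT$, $\Lambda$ and $\CB$ be as in~\eqref{dgB}. We have to show that the
complex $\CB$ is a sheaf. Put $\mathcal A=\langle p^*\D(S),\dots,p^*\D(S)\otimes\CO(m-1)\rangle$. There is a triangle
of perfect complexes
\[
N\to\CT\to\CE,\qquad N\in\mathcal A,\quad\CE\in\mathcal A^\perp,
\]
and $\CB\cong Rp_*(\CT^\vee\otimes\CE)\cong Rp_*(\CE^\vee\otimes\CE)$.

\begin{lemma}\label{ampl}
The complex $\CB$ has Tor-amplitude $\ge-m$.
\end{lemma}
\begin{proof}
For a vector bundle $\CF$ on $\CX$, Grothendieck duality gives, locally on $S$,
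\[
(Rp_*\CF)^\vee\cong Rp_*\CF^\vee(-m)[m].
\]
We deduce three bounds on Tor-amplitude.
\begin{enumerate}
\item $Rp_*\CF$ has Tor-amplitude $\ge-1$, because the fibres have dimension at most $m+1$.
\item $Rp_*\CT^\vee$ has Tor-amplitude $\ge0$, by condition (b) with $j=m$.
\item For $0\le j<m$, $Rp_*\CT(-j)$ has Tor-amplitude $\ge j$. Indeed $\CT^\vee(j-m)[m-j]$ lies in $\CU$,
so its direct image lies in $\D^{\le0}$ by~\eqref{mum}.
\end{enumerate}

For $0\le j<m$ let $P_j$ be the left mutation of $\CO(j)$ through the categories $p^*\D(S)\otimes\CO(i)$,
$0\le i<j$. For $0\le i<m$, the complex $Rp_*P_j(-i)$ is $\CO_S$ if $i=j$ and zero otherwise. Hence
every $F\in\mathcal A$ is built from the objects $p^*Rp_*F(-j)\otimes P_j$. In particular $P_j$ is built from $\CO(j)$
and the objects $p^*Rp_*\CO(j-i)\otimes P_i[1]$ with $i<j$.

It follows by induction that $Rp_*(\CT^\vee\otimes P_j)$ has Tor-amplitude $\ge-2j$. The case $j=0$ is (2).
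For $j\ge1$ the pieces have Tor-amplitude at least $-1$ and $-2i-2$ respectively, by (1).

Since $Rp_*N(-j)\cong Rp_*\CT(-j)$ for $0\le j<m$, bound (3) shows that $Rp_*(\CT^\vee\otimes N)$ has
Tor-amplitude $\ge1-m$. Finally, $\CB$ is the cone of a morphism from this complex to $\Lambda$, and $\Lambda$ has
Tor-amplitude $\ge-1$ by (1).
\end{proof}

\begin{lemma}\label{generic}
The restriction of $\CB$ to $S\setminus Z$ is a sheaf.
\end{lemma}
\begin{proof}
Replace $S$ by an affine open subset of $S\setminus Z$. Then $p$ is flat, because it is equidimensional,
$\CX$ is Cohen--Macaulay and $S$ is smooth. Let $\CR$ be the $m$-th syzygy bundle from Theorem~\ref{flat}.
It is a tilting generator of $\mathcal A^\perp$. So $\RHom(-,\CR)$ is a fully faithful contravariant functor
from the perfect objects of $\mathcal A^\perp$ to complexes of modules over the endomorphism ring of $\CR$.

This functor takes $\CE$ to $\RHom(\CE,\CR)\cong\RHom(\CT,\CR)$. The latter is concentrated in degree zero,
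because $\CT^\vee\in\CU$ and $\CR$ satisfies (b). A module has no negative self-extensions, so neither has $\CE$.
\end{proof}

The acyclicity lemma~\cite{PS} says the following. Let a complex of finite free modules in degrees $[-m,0]$, over a
local ring of depth at least $m$, have cohomology of finite length in negative degrees. Then this cohomology vanishes.

Suppose that $H^{<0}(\CB)\ne0$, and localize at a generic point of its support. By Lemma~\ref{generic} this point
lies in $Z$, so its local ring has depth at least $m$. By Lemma~\ref{ampl} the acyclicity lemma applies and gives a
contradiction. Thus $\CB$ is the sheaf of algebras $\Lambda/\Lambda\eps\Lambda$.

If $M\eps=0$, then $M\to M\Lo_\Lambda\CB$ is an isomorphism by~\eqref{dgB}. Hence restriction of scalars
identifies $\D(S,\CB)$ with the category of all such $M$, which is equivalent to $\CC$. These equivalences respect
bounded coherent complexes, and $p$ has finite Tor-dimension. This gives~\eqref{sod}.

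Finally, $p^{-1}(Z)$ is a proper closed subset of $\CX$, of dimension at least $\dim Z+m+1$ if $Z$ is nonempty.
So $Z$ has codimension at least $2$. This completes the proof of Theorem~\ref{adj}. \qed

\subsection{The bound on the dimension of the fibres}

\begin{proposition}\label{ex1}
For every $m\ge1$ there is an adjunction quadric fibration $\CX_m\to\BA^4$ of relative dimension $m$ with the
following properties. The fibre over $0$ has dimension $m+2$, and all other fibres have dimension $m$.
Over any affine neighbourhood of $0$, neither $\D(\CX_m)$ nor $\CC$ has a compact generator without
positive self-extensions. The variety $\CX_1$ is smooth.
\end{proposition}
\begin{proof}
Let $Y\subset\mathrm{Gr}(2,4)$ be a smooth quadric section. Let $\CX_1\subset Y\times\BA^4$ be the total space of
the tautological subbundle on $Y$. Then $\omega_{\CX_1}=\CO(-1)$. The fibre over $0$ is $Y$. The other fibres
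are conics, because $Y$ contains no plane.

Put $A=\bigoplus_{t\ge0}H^0(\CX_1,\CO(t))$, and let $\CX_m=\Proj A[z_1,\dots,z_{m-1}]$, with $\deg z_i=1$, be the
relative cone. The total space of $\omega_{\CX_1}$ is a resolution of $\Spec A$. Its structure sheaf has no higher
cohomology, and it carries a volume form of weight one. So $\Spec A$ has rational singularities and
$\omega_A\cong A(-1)$. Hence $\CX_m$ is Gorenstein with rational singularities, and $\omega_{\CX_m}=\CO(-m)$.
Passing to the cone raises the dimension of every fibre by $m-1$.

Now work over an affine neighbourhood $U$ of $0$. The projective bundle
$\widetilde\CX=\PP_{\CX_1}(\CO(-1)\oplus\CO^{m-1})$ maps to $\CX_m$. This map is an isomorphism near the regularly
embedded subvariety $\CX_1=\{z=0\}$, which is a section of $\widetilde\CX\to\CX_1$. Consider the functors
\[
\Perf(Y)\to\Perf(\CX_1)\to\Perf(\CX_m)\to\Perf(\widetilde\CX)\to\Perf(\CX_1)\to\Perf(Y)
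\]
given by pullback, pushforward, pullback, pushforward and restriction to the zero section. Their composition is
the identity. So the Hochschild homology $\HH_{-1}(Y)$ is a direct summand of $\HH_{-1}(\CX_m)$.

The threefold $Y$ is an intersection of two quadrics in $\PP^5$, so $h^{1,2}(Y)=2$ and $\HH_{-1}(Y)\ne0$.
Since $\HH_{-1}(U)=0$, additivity gives $\HH_{-1}(\CC\cap\Perf(\CX_m))\ne0$ as well. On the other hand, $\HH_{-1}$
vanishes for every dg algebra in nonpositive degrees, and it is Morita invariant~\cite{Ke}.
\end{proof}

The same obstruction applies to a smooth plane cubic. Thus regularity one cannot be replaced by regularity two
in Theorem~\ref{reg}.

\subsection{The bound on the codimension}

Let $m\ge3$, and let $Q\subset\PP^{m+2}$ be the quadric $x_1^2+\dots+x_{m+3}^2=0$. Put
\[
\CX=\{s_1x_1+\dots+s_{m-1}x_{m-1}=0\}\subset Q\times\BA^{m-1},\qquad S=\BA^{m-1}.
\]
The singularities of $\CX$ are, transversally, ordinary double points of dimension $2m-3$, and $\omega_\CX=\CO(-m)$.
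So $\CX\to S$ is an adjunction quadric fibration. Its fibre over $0$ is $Q$, of dimension $m+1$, and its other
fibres have dimension $m$. Thus $Z=\{0\}$ has codimension $m-1$.

\begin{proposition}\label{ex2}
For this fibration the category $\CC$ is not equivalent to the derived category of a ring.
\end{proposition}
\begin{proof}
Let $\CX'\subset Q\times\BA^{m+3}$ be the smooth divisor $\sum_{i=1}^{m+3}s_ix_i=0$. Then $\CX$ is its Tor-independent
base change to $S\subset\BA^{m+3}$. Let $F$ be the derived restriction to $\CX$ of the sheaf $\CO_{Q\times0}$ on $\CX'$.
It is a nonzero perfect complex with proper support. Since $H^\bullet(Q,\CO(-i))=0$ for $1\le i\le m$, base change
gives $F\in\CC$.

The derived pullback to $\CX'$ of the structure sheaf of the origin has cohomology $\CO_Q$ in degree $0$ and
$\CO_Q(-1)$ in degree $-1$. Restricting to $\CX$ and twisting, we get triangles
\[
F(i-1)[1]\to p^*K\otimes\CO(i)\to F(i),\qquad K\in\D^b(S).
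\]
Let $T\in\CC$ be perfect. The triangles with $1\le i\le m$ give $\RHom(F(m),T)\cong\RHom(F,T)[-2m]$.
Since $\dim\CX=2m-1$, Serre duality gives $\RHom(F(m),T)\cong\RHom(T,F)^*[1-2m]$. Therefore
\begin{equation}\label{neg}
\RHom(F,T)\cong\RHom(T,F)^*[1].
\end{equation}

The compact objects of $\CC$ are the perfect complexes in it, because~\eqref{sodC} restricts to $\Perf(\CX)$.
Suppose that $\CC\cong\D(B)$ for a ring $B$. Let $T$ correspond to $B$, and let $M$ be the perfect complex of
$B$-modules corresponding to $F$. Let $b$ be the lowest degree in which $M$ has cohomology.
By~\eqref{neg}, the perfect complex $\RHom_B(M,B)$ has no cohomology above degree $-b-1$. So it is represented by a
finite complex of finitely generated projective modules in degrees $\le-b-1$. Dualizing again gives
$M\in\D^{\ge b+1}$, a contradiction.
\end{proof}

In particular, dg algebras cannot be avoided in Theorem~\ref{reg}(ii), although $\CX$ itself is derived equivalent
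to an ordinary algebra.

\begin{thebibliography}{BDFIK}

\bibitem[ABB]{ABB} A.~Auel, M.~Bernardara, M.~Bolognesi,
\emph{Fibrations in complete intersections of quadrics, Clifford algebras, derived categories, and rationality problems},
J. Math. Pures Appl. 102 (2014).

\bibitem[AW]{AW} M.~Andreatta, J.~Wi\'sniewski,
\emph{On contractions of smooth varieties}, J. Algebraic Geom. 7 (1998).

\bibitem[BDFIK]{BDFIK} M.~Ballard, D.~Deliu, D.~Favero, M.~U.~Isik, L.~Katzarkov,
\emph{On the derived categories of degree $d$ hypersurface fibrations}, Math. Ann. 371 (2018).

\bibitem[BF]{BF} J.~Backelin, R.~Fr\"oberg,
\emph{Koszul algebras, Veronese subrings and rings with linear resolutions},
Rev. Roumaine Math. Pures Appl. 30 (1985).

\bibitem[BS]{BS} M.~Beltrametti, A.~Sommese,
\emph{The adjunction theory of complex projective varieties}, de Gruyter, 1995.

\bibitem[CO]{CO} R.~Cheng, N.~Olander,
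\emph{Derived categories of quadric bundles and moduli stacks of spinor sheaves}, arXiv:2602.20263.

\bibitem[EG]{EG} D.~Eisenbud, S.~Goto,
\emph{Linear free resolutions and minimal multiplicity}, J. Algebra 88 (1984).

\bibitem[HP]{HP} L.~Hille, M.~Perling,
\emph{Tilting bundles on rational surfaces and quasi-hereditary algebras}, Ann. Inst. Fourier 64 (2014).

\bibitem[K]{K} A.~Kuznetsov,
\emph{Derived categories of quadric fibrations and intersections of quadrics},
Adv. Math. 218 (2008); arXiv:math/0510670.

\bibitem[Ka]{Ka} M.~Kapranov,
\emph{On the derived categories of coherent sheaves on some homogeneous spaces}, Invent. Math. 92 (1988).

\bibitem[Kac]{Kac} Y.~Kachi,
\emph{Extremal contractions from $4$-dimensional manifolds to $3$-folds},
Ann. Scuola Norm. Sup. Pisa 24 (1997).

\bibitem[Kaw]{Kaw} Y.~Kawamata,
\emph{On multi-pointed non-commutative deformations and Calabi--Yau threefolds}, Compos. Math. 154 (2018).

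\bibitem[Ke]{Ke} B.~Keller,
\emph{On differential graded categories}, Proceedings of the ICM, Madrid, 2006, vol.~II.

\bibitem[KKS]{KKS} J.~Karmazyn, A.~Kuznetsov, E.~Shinder,
\emph{Derived categories of singular surfaces}, J. Eur. Math. Soc. 24 (2022).

\bibitem[Ko]{Ko} J.~Koll\'ar,
\emph{Higher direct images of dualizing sheaves I}, Ann. of Math. 123 (1986).

\bibitem[N]{N} A.~Neeman,
\emph{The Grothendieck duality theorem via Bousfield's techniques and Brown representability},
J. Amer. Math. Soc. 9 (1996).

\bibitem[PS]{PS} C.~Peskine, L.~Szpiro,
\emph{Dimension projective finie et cohomologie locale}, Publ. Math. IH\'ES 42 (1973).

\bibitem[Sh]{Sh} S.~Shah,
\emph{Semiorthogonal decompositions and components of derived categories of orthogonal Grassmannian fibrations},
arXiv:2604.12072.

\bibitem[T]{T} J.~Tate,
\emph{Homology of Noetherian rings and local rings}, Illinois J. Math. 1 (1957).

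\bibitem[TeU]{TeU} J.~Tevelev, G.~Urz\'ua,
\emph{Categorical aspects of the Koll\'ar--Shepherd-Barron correspondence}, arXiv:2204.13225.

\bibitem[TU]{TU} Y.~Toda, H.~Uehara,
\emph{Tilting generators via ample line bundles}, Adv. Math. 223 (2010).

\bibitem[VdB]{VdB} M.~Van den Bergh,
\emph{Three-dimensional flops and noncommutative rings}, Duke Math. J. 122 (2004).

\bibitem[X]{X} F.~Xie,
\emph{Residual categories of quadric surface bundles}, J. Reine Angew. Math. 796 (2023).

\end{thebibliography}

\end{document}
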